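\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\ominus}
\newcommand{\op}{\oplus}
\newcommand{\sqr}{\square}
\newcommand{\tri}{\triangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\toinp}{\overset{\P}{\longrightarrow}}
\newcommand{\toindis}{\overset{d}{\longrightarrow}}

\title{Long-range competition on the torus for all exponents}
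\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two infections compete for the $n$ vertices of the $d$-dimensional torus, each spreading from $u$ to $v$ at a rate proportional to $\|u-v\|^{-\alpha}$. Lodewijks and Maitra determined when both reach a positive proportion of the vertices, provided $\alpha<d$. We answer this question for every $\alpha\ge0$, taking the sources macroscopically far apart when $\alpha>d$. If $Z_n$ is the ratio of the rates, then coexistence occurs if and only if $|\log Z_n|$ is $O(1/\log n)$ for $\alpha<2d$, $O(1/\sqrt{\log n})$ for $\alpha=2d$, and $O(1)$ for $\alpha>2d$. For exponents in $[0,d]$ we allow the two infections to have different, $n$-dependent exponents, and we obtain limit laws for the final sizes. This proves two conjectures of Lodewijks and Maitra. The main technical step gives the exact order of the fluctuations of long-range first-passage percolation for $d<\alpha\le 2d$.
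\end{abstract}

\maketitle

\section{Introduction}

Two strains of a disease enter a population at different places, and whoever catches one of them becomes immune to the other. Most transmissions are local, but some cover a great distance. How closely must the two transmission rates agree for each strain to end up with a positive share of the population, and how does this depend on the frequency of long-distance transmissions?

Lodewijks and Maitra~\cite{LM} formalised this question as a competition between two long-range first-passage percolation (LRFPP) processes on a torus. They answered it when the long-range exponents stay bounded away from the dimension $d$ from below. Under this assumption a typical transmission crosses a positive fraction of the torus, and the infections behave much as on the complete graph. In this paper we treat all exponents. Their criterion turns out to hold exactly up to the exponent $2d$, well beyond the range in which the infections grow exponentially.

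\subsection{Model definition}
Let $\T=(\Z/L\Z)^d$ and $n=L^d$. We fix an $\ell^p$ norm $\|\cdot\|$ and use the same symbol for the induced distance on $\T$. For a point $x$, we write $|x|$ for the $\ell^\infty$ distance to the origin.

The long-range competition (LRC) process starts with distinct vertices $v^\om,v^\op$ infected by the types $\om$ and $\op$. A vertex $u$ of type $\sqr\in\{\om,\op\}$ passes its type to each susceptible vertex $v$ at rate $\lambda_\sqr\|u-v\|^{-\alpha_\sqr}$, and types never change. The parameters $\lambda_\sqr>0$, $\alpha_\sqr\ge0$ and the sources may depend on $n$. Let $N_n^\sqr$ be the final number of vertices of type $\sqr$, and set
\[
M_n:=\min\{N_n^\om,N_n^\op\},\qquad R_n^\sqr:=\lambda_\sqr\sum_{x\in\T\setminus\{0\}}\|x\|^{-\alpha_\sqr},\qquad Z_n:=\frac{R_n^\op}{R_n^\om},\qquad c_n:=(Z_n-1)\log n .
\]

\begin{definition}[\cite{LM}]
\emph{Coexistence} means that $\lim_{\eps\downarrow0}\liminf_{n\to\infty}\P(M_n>\eps n)=1$. \emph{Absence of coexistence} means that $M_n/n\toinp0$.
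\end{definition}

In LRFPP with exponent $\alpha$, on $\T$ or on $\Z^d$, each pair $e=\{u,v\}$ has an independent exponential weight $T_e$ of rate $J(u-v):=\|u-v\|^{-\alpha}$; we set $J(0):=0$. The passage time of a path is the sum of its weights, and $T(u,v)$ is the least passage time of a path from $u$ to $v$.

\textbf{Notation.} The constants $c,C>0$ may change from line to line and never depend on $n$. We write $\asymp$ for equality up to such constants, and $o_\P(1)$ for a quantity that tends to zero in probability. Auxiliary notation is local to its section.

\subsection{Statements of main results}
By \cite[Theorem 1.3]{LM}, if $\sup_n\alpha_\sqr(n)<d$ for both types, then coexistence occurs when $c_n$ is bounded and is absent when $|c_n|\to\infty$. Our first result covers every value of a common exponent. Put
\[
\ell(r):=\begin{cases}\log r&\text{if }0\le\alpha<2d,\\ \sqrt{\log r}&\text{if }\alpha=2d,\\ 1&\text{if }\alpha>2d.\end{cases}
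\]

\begin{theorem}[Coexistence for all exponents]\label{thm:main}
Let $\alpha_\om=\alpha_\op=\alpha\ge0$ be fixed, so that $Z_n=\lambda_\op/\lambda_\om$. If $\alpha>d$, assume that $\liminf_n\|v^\om-v^\op\|/L>0$. Then
\begin{itemize}
\item coexistence occurs if and only if $\ell(n)|\log Z_n|$ is bounded;
\item absence of coexistence occurs if and only if $\ell(n)|\log Z_n|\to\infty$.
\end{itemize}
\end{theorem}

The case $\alpha=d$ contains Conjecture 1.10 of \cite{LM}. Up to and including $d$, the exponents can be arbitrary.

\begin{theorem}[Different exponents]\label{thm:two}
Let $\alpha_\om(n),\alpha_\op(n)\in[0,d]$ and the sources be arbitrary. Coexistence occurs if and only if $c_n$ is bounded, and absence of coexistence occurs if and only if $|c_n|\to\infty$.
\end{theorem}

To state the limit laws, let $\upsilon$ be the volume of the unit ball of $\|\cdot\|$, and let $\varphi$ be the function on $(\R/\Z)^d$ with Fourier coefficients $\e^{-\Psi(k)}$, where
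\[
\Psi(k):=\frac1\upsilon\int_{[-1/2,1/2]^d}\frac{1-\cos(2\pi k\cdot y)}{\|y\|^d}\dd y,\qquad k\in\Z^d.
\]
We shall see that $\varphi$ is a square-integrable probability density which is bounded away from zero.

\begin{theorem}[Limit laws]\label{thm:law}
Let $W_\om,W_\op$ be independent exponential random variables of rate one.
\begin{enumerate}
\item[(i)] If $c_n\to c_\infty\in\R$ and $(d-\alpha_\sqr(n))\log n\to\infty$ for both types, then
\[
\frac{N_n^\om}n\toindis \frac{W_\om}{W_\om+\e^{c_\infty}W_\op}.
\]
\item[(ii)] If $c_n\to c_\infty\in\R$, $\alpha_\om=\alpha_\op=d$ and $v^\sqr/L\to y_\sqr$ for both types, then
\[
\frac{N_n^\om}n\toindis\int_{(\R/\Z)^d}\frac{W_\om\varphi(y-y_\om)}{W_\om\varphi(y-y_\om)+\e^{c_\infty}W_\op\varphi(y-y_\op)}\dd y .
\]
\item[(iii)] If $\sup_n\alpha_\sqr(n)<d$ for both types, $c_n\to+\infty$, $Z_n=o(\log n)$ and $Z_n\to z\in[1,\infty]$, then
\[
M_n\,n^{-1/Z_n}\toindis W_\om W_\op^{-1/z}.
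\]
\end{enumerate}
\end{theorem}

Parts (i) and (iii) prove Conjecture 1.7 of \cite{LM}, under the convention $Z_n\ge1$ of that paper, and solve its Problem 1.8. The second half of the conjecture is stated for $M_n$. It has to be read with $N_n^\om$, because $M_n\le n/2$.

For $d<\alpha\le2d$, Theorem~\ref{thm:main} rests on a result about a single infection. Let $V(t):=\E|\{x\in\Z^d:T(0,x)\le t\}|$, computed on $\Z^d$, and define $\tau(r)$ by $V(\tau(r))=r^d$.

\begin{theorem}[Fluctuations of LRFPP]\label{thm:fpp}
Let $d<\alpha\le2d$ and $Y_x:=\ell(\|x\|)\big(T(0,x)/\tau(\|x\|)-1\big)$. On $\Z^d$, and on $\T$ uniformly in $L$,
\[
\lim_{K\to\infty}\limsup_{\|x\|\to\infty}\P(|Y_x|>K)=0,\qquad\text{and}\qquad \liminf_{\|x\|\to\infty}\P(Y_x<-K)>0\quad\text{for every }K.
\]
Moreover, $\tau(r)\asymp(\log r)^{\Delta}$ with $\Delta=1/\log_2(2d/\alpha)$ if $\alpha<2d$, and $\log\tau(r)\asymp\sqrt{\log r}$ if $\alpha=2d$.
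\end{theorem}

\subsection{Overview of the proof}

\subsubsection{Exponents up to $d$}
We follow the branching random walks of \cite{LM} until the infections have a small positive density, and control them by Fourier analysis. At $\alpha=d$ the spectral gap is only of order $1/\log n$, so a density profile $\varphi$ survives on the macroscopic scale. From then on, the densities near each macroscopic point follow a two-type logistic equation.

\subsubsection{Exponents in $(d,2d]$}
A deterministic comparison reduces the competition to Theorem~\ref{thm:fpp}. To prove that theorem we establish
\begin{equation}\label{eq:HF}
V(t)^{\alpha/d}\asymp\int_0^tV(s)V(t-s)\dd s .
\end{equation}
One inequality comes from counting paths, and the other from counting pivotal long edges. A bounded error in \eqref{eq:HF} is amplified when one iterates the relation for $\log V$. It is, however, \emph{contracted} when one iterates it for the increments $\log V(t+h)-\log V(t)$. This identifies the time in which $V$ doubles, and that time is the width of the window.

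\subsubsection{Exponents above $2d$}
We show that expected passage times obey a H\"older bound relative to the time needed to leave a macroscopic cube. Each type then keeps a neighbourhood of its source as long as $Z_n$ stays bounded away from $0$ and $\infty$.

\subsection{Related literature and main contribution}
Competing first-passage percolation goes back to H\"aggstr\"om and Pemantle \cite{HP98,HP00}. Their conjecture that unequal rates preclude coexistence was recently proved on $\Z^2$ by Amir, Elboim and Kozma \cite{AEK}. For $\alpha_\om=\alpha_\op=0$ the LRC process is a P\'olya urn, whose limits for fixed rates are given by Janson \cite{Jan}. See \cite{ADJ} for the configuration model.

Chatterjee and Dey \cite{CD16} identified the growth regimes of LRFPP on $\Z^d$. They proved that $T(0,x)=(\log\|x\|)^{\Delta+o(1)}$ for $d<\alpha<2d$, and that $\log T(0,x)\asymp\sqrt{\log\|x\|}$ for $\alpha=2d$. Their argument uses the upper bound in \eqref{eq:HF} with polynomial losses in $t$. Hallatschek and Fisher \cite{HF} derived a relation of the form \eqref{eq:HF} heuristically. For graph distances in long-range percolation with $d<\alpha<2d$, Biskup \cite{Bis} found the exponent $\Delta$, and Biskup and Lin \cite{BL} obtained first-order asymptotics. Fluctuations of LRFPP are known on the torus for $\alpha<d$, by Dey and Kim \cite{DK} following the first-order results of \cite{HL}, and on $\Z$ in the linear regime \cite{CD26}. The results of \cite{DK} require a uniform spectral gap, which fails at $\alpha=d$. We are not aware of earlier results on the order of the fluctuations for $d<\alpha\le2d$, or on the LRC process for $\alpha\ge d$.

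\subsubsection{Main contribution}
The main new ingredients are the two-sided bound \eqref{eq:HF} and its use for increments. From \cite{LM} we take the branching random walk coupling, and the urn estimate at the end of Section~\ref{sec:small}. Lemma~\ref{lem:var} adapts a martingale argument of Aldous \cite{Ald}. Section~\ref{sec:large} combines a renormalisation in the style of Berger \cite{Ber} and \cite{CD16} with a gluing of crossings similar in spirit to that of \cite{DGZ}.

\subsection{Discussion}

\begin{example}[Fixed rates]
Let $Z_n\equiv\lambda$ in Theorem~\ref{thm:main}. For $\alpha\le2d$, coexistence occurs if and only if $\lambda=1$. For $\alpha>2d$ it occurs for every $\lambda>0$.
\end{example}

\begin{example}[The urn law fails at $\alpha=d$]
Let $c_\infty=0$. The limit in Theorem~\ref{thm:law}(i) is uniform on $[0,1]$. The limit in (ii) is $\Phi(W_\om/W_\op)$ for an increasing function $\Phi$, and it is uniform only if $\Phi(w)=w/(1+w)$. If $y_\om\ne y_\op$, then Jensen's inequality gives $\Phi'(0)=\int\varphi(y-y_\om)/\varphi(y-y_\op)\dd y>1$. So the limit is not uniform, and the positions of the sources matter.
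\end{example}

The following cases are not covered by our results.

\begin{problem}
Find the coexistence criterion when the exponents differ and one of them exceeds $d$, or when $\alpha>d$ and the sources are at distance $o(L)$. Find the limit laws for $\alpha>d$.
\end{problem}

\textbf{Organisation of the paper.} Section~\ref{sec:prelim} contains preliminary results. Section~\ref{sec:small} proves Theorems~\ref{thm:two} and~\ref{thm:law}, and hence Theorem~\ref{thm:main} for $\alpha\le d$. Section~\ref{sec:mid} proves Theorem~\ref{thm:fpp}, and Theorem~\ref{thm:main} for $d<\alpha\le2d$. Section~\ref{sec:large} treats $\alpha>2d$.

\section{Preliminary results}\label{sec:prelim}

All our arguments apply along subsequences. Coexistence and its absence exclude each other, so it suffices to prove the `if' parts of Theorems~\ref{thm:main} and~\ref{thm:two}. The conditions on $c_n$ in Theorem~\ref{thm:two} are equivalent to the same conditions on $\log n\cdot\log Z_n$. By exchanging the types we may therefore assume throughout that
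\[
Z:=Z_n\ge1,\qquad\text{and we put}\qquad z_\om:=1,\quad z_\op:=Z.
\]

We also use that $N_n^\om$ is stochastically decreasing in $\lambda_\op$ (cf.\ \cite{HP00}). To see this, generate the process from Poisson processes of transmission attempts, and order the states as $\om<\text{susceptible}<\op$. Each attempt preserves the order of two configurations, and an extra attempt of type $\op$ can only increase a configuration.

\begin{lemma}\label{lem:sandwich}
Let $\alpha_\om=\alpha_\op=\alpha$. The LRC process can be coupled with LRFPP on $\T$ so that the following hold for all $x\in\T$.
\begin{enumerate}
\item[(i)] If $Z\,T(v^\om,x)<T(v^\op,x)$, then $x$ receives type $\om$.
\item[(ii)] If $T(v^\op,x)-T(v^\om,x)<\frac{Z-1}{Z+1}T(v^\om,v^\op)$, then $x$ receives type $\op$.
\item[(iii)] If a path from $v^\op$ to $x$ avoids a set $F$ and has passage time less than $Z\min_{y\notin F}T(v^\om,y)$, then $x$ receives type $\op$.
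\end{enumerate}
\end{lemma}

\begin{proof}
Let a vertex that receives type $\sqr$ at time $s$ attempt to infect along each incident edge $e$ at time $s+T_e/z_\sqr$. A weight is only used from the endpoint that is infected first. By memorylessness, this is the LRC process up to a rescaling of time.

A vertex $y$ of type $\sqr$ is not infected before time $T(v^\sqr,y)/z_\sqr$. Conversely, if $y$ is the first vertex not of type $\sqr$ on a path from $v^\sqr$, then $y$ is infected no later than the passage time of the path up to $y$, divided by $z_\sqr$. This gives (iii).

Suppose that $x$ has type $\op$, and let $y$ be the first vertex of type $\op$ on the geodesic from $v^\om$ to $x$. Then $T(v^\op,y)\le Z\,T(v^\om,y)$, so that $T(v^\op,x)\le Z\,T(v^\om,y)+T(y,x)\le Z\,T(v^\om,x)$. This gives (i).

Suppose that $x$ has type $\om$, let $y$ be the first vertex of type $\om$ on the geodesic from $v^\op$ to $x$, and let $s=T(v^\op,y)$. Then $T(v^\om,y)\le s/Z$. Hence $T(v^\om,v^\op)\le s(1+1/Z)$ and $T(v^\op,x)-T(v^\om,x)\ge s(1-1/Z)$, which gives (ii).
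\end{proof}

\begin{lemma}\label{lem:super}
Let $S$ be the least passage time over a fixed non-empty family of paths in $\T$. For $t>0$ and $k\in\mathbb N$,
\[
\P(S\le t)\,\E S\le t\qquad\text{and}\qquad \P(S>2k\,\E S)\le2^{-k}.
\]
\end{lemma}

\begin{proof}
The weight $T_e/k$ is distributed as the minimum of $k$ independent copies of $T_e$. Hence $\P(S>kt)\le\P(S>t)^k$. Summing over $k\ge0$ gives the first bound, and Markov's inequality gives the second.
\end{proof}

\section{Exponents up to the dimension}\label{sec:small}

Here $\alpha_\om,\alpha_\op\in[0,d]$. We rescale time so that type $\sqr$ spreads from $u$ to $v$ at rate $z_\sqr p_\sqr(u-v)$, where $p_\sqr:=\lambda_\sqr\|\cdot\|^{-\alpha_\sqr}/R_n^\sqr$ and $p_\sqr(0):=0$. The index $\sqr$ is dropped in statements that hold for both types. For functions on $\T$ we write
\[
\|g\|_q:=\Big(\frac1n\sum_x|g(x)|^q\Big)^{1/q},\qquad \langle g,g'\rangle:=\sum_xg(x)g'(x),\qquad \hat g(k):=\sum_xg(x)\e^{2\pi ik\cdot x/L}.
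\]
Let $Pg:=p*g$ and $\gamma:=1-\hat p$. Let $h_t$ be the law at time $t$ of the rate-one random walk with steps $p$, so that $\hat h_t=\e^{-t\gamma}$.

\subsection{Random walk estimates}

\begin{lemma}\label{lem:rw}
The following hold uniformly in $\alpha\in[0,d]$, $k\ne0$ and $0\le t\le\log n$.
\begin{enumerate}
\item[(a)] $\max p\le C/\log n$, $\ \langle p,p\rangle\le C/(\log n)^2$, and $\gamma(k)\ge n\min_{x\ne0}p(x)\ge c\max\{1/\log n,\,d-\alpha\}$.
\item[(b)] $\gamma(k)\log n\ge\frac56d\log|k|-C$.
\item[(c)] $\langle h_t,h_t\rangle\le C(\e^{-3t/2}+1/n)$.
\item[(d)] $\pi(t):=\langle Ph_t,h_t\rangle$ satisfies $\e^t\pi(t)\le C\big(t\e^{-t/2}(\log n)^{-2}+n^{-1/10}+\e^t/n\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sum $\sum_{x\neq0}\|x\|^{-\alpha}$ is at least $c\max\{\log n,L^{d-\alpha}\}$ and at most $CL^{d-\alpha}\min\{\log n,1/(d-\alpha)\}$. This gives the bounds on $\max p$ and $\min p$. For $\langle p,p\rangle$, use that $\sum\|x\|^{-2\alpha}\le C$ if $\alpha\ge3d/4$, and that $\max p\le Cn^{-1/4}$ otherwise. Finally, $\sum_x(1-\cos(2\pi k\cdot x/L))=n$.

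(b) Assume $|k|=|k_1|$ and put $r:=6\cdot2^dL/|k|$. We may assume that $r\le L/4$, since otherwise $|k|$ is bounded. Let $\tilde p$ be obtained from the formula for $p$ by replacing $\|x\|$ with $\max\{\|x\|,r\}$, so that $\tilde p\le p$ away from the origin. Consider a line parallel to the first axis, and let $m$ be the maximum of $\tilde p$ on it. On this line $\tilde p$ is non-increasing in $|x_1|$. Summation by parts therefore bounds the contribution of the line to the Fourier sum of $\tilde p$ at $k$ by $mL/|k|$. Also $\tilde p\ge2^{-d}m$ when $|x_1|\le r$, so the mass of the line is at least $6mL/|k|$. Hence
\[
\gamma(k)\ge\sum_x\tilde p(x)\big(1-\cos(2\pi k\cdot x/L)\big)\ge\frac56\sum_x\tilde p(x)\ge\frac56\sum_{\|x\|\ge r}p(x).
\]
The last sum is non-increasing in $\alpha$. At $\alpha=d$ it equals $(d\log|k|+O(1))/\log n$, because $\sum_{0<\|x\|<r}\|x\|^{-d}=\upsilon d\log r+O(1)$.

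(c) Let $\sigma:=t/\log n$. By (b), $\e^{-2t\gamma(k)}\le C(1+|k|)^{-5d\sigma/3}$, and $(1+|k|)^{-10d/9}$ is summable. For any set $S$ of frequencies, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_{k\in S}\e^{-2t\gamma(k)}\le C|S|^{\max\{0,\,1-3\sigma/2\}}.
\end{equation}
Now take all frequencies and use Parseval's identity.

(d) By (b), the set $S:=\{k:\gamma(k)<3/4\}$ has at most $Cn^{9/10}$ elements. Since $p(0)=0$,
\[
\pi(t)=\frac1n\sum_k\hat p(k)\big(\e^{-2t\gamma(k)}-\e^{-2t}\big).
\]
The terms outside $S$ are at most $2t\e^{-3t/2}\hat p(k)^2$, so they contribute at most $2t\e^{-3t/2}\langle p,p\rangle$. By \eqref{eq:holder}, the terms in $S$ contribute at most $C(n^{-1/10}\e^{-t}+1/n)$.
\end{proof}

Define the profiles $f_\sqr(x):=nh^\sqr_{\log n}(x-v^\sqr)$. Part (b) and the Hausdorff--Young inequality give the first two of the bounds
\begin{equation}\label{eq:prof}
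\sum_k\e^{-\frac32\gamma(k)\log n}\le C,\qquad \|f\|_4\le C,\qquad \min f\ge c .
\end{equation}
The third follows from (a), as the walk jumps to a uniformly chosen vertex at rate $n\min_{x\neq 0} p(x)$.

By (a) and dominated convergence of the Fourier coefficients, $\|f-1\|_2\to0$ if $(d-\alpha)\log n\to\infty$. If $\alpha=d$, then $\gamma(k)\log n\to\Psi(k)$ for each $k$, by convergence of Riemann sums. In the setting of Theorem~\ref{thm:law}(ii) it follows that $f_\sqr$, viewed as a step function on $(\R/\Z)^d$, converges in $L^2$ to $\varphi(\cdot-y_\sqr)$.

Put $\osc_\tri(g):=n^{-1}\sum_{x,y}p_\tri(x-y)|g(x)-g(y)|$. Then $\osc_\tri(f_\sqr)^2\le2\sum_k\gamma_\tri(k)\e^{-2\gamma_\sqr(k)\log n}$, and \eqref{eq:prof} shows that
\begin{equation}\label{eq:osc}
\osc_\tri(f_\sqr)\to0\qquad\text{if }\alpha_\tri=\alpha_\sqr\text{ or }(d-\alpha_\sqr)\log n\to\infty.
\end{equation}

\subsection{The branching phase}
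Let $\eta^\sqr_t$ be the indicator of the set of vertices of type $\sqr$ at time $t$, and let $\eta:=\eta^\om+\eta^\op$. By \cite[Proposition 3.1]{LM}, which holds for arbitrary exponents, we can couple the process with two \emph{independent} branching random walks whose occupation numbers satisfy $\xi^\sqr_t\ge\eta^\sqr_t$. Here $\xi^\sqr$ starts from one particle at $v^\sqr$, and each particle gives birth at rate $z_\sqr$ with displacement law $p_\sqr$. We write $|\xi_t|$ and $|\eta_t|$ for total masses. As $|\xi^\sqr_t|$ is a Yule process, $\e^{-z_\sqr t}|\xi_t^\sqr|\to W_\sqr$, with $W_\om,W_\op$ independent and exponential. Put
\[
t_s:=(\log n+s)/Z,\qquad s\in\R .
\]
We work under one of two hypotheses:
\[
\text{(H1)}\ \ Z\le 5/4,\qquad\qquad\text{(H2)}\ \ \sup_n\alpha_\sqr(n)<d\text{ for both types, and }Z=o(\log n).
\]
Under (H2), summing over the $|A|$ closest vertices shows that, for some $\delta\in(0,1]$,
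\begin{equation}\label{eq:set}
\max_xP\mathbf 1_A(x)\le C(|A|/n)^\delta\qquad\text{for all }A\subset\T.
\end{equation}

\begin{lemma}\label{lem:defect}
Under (H1) or (H2), for both types and all $K\ge1$,
\[
\limsup_{n\to\infty}\ \e^{-z_\sqr t_{-K}}\,\E\big[|\xi^\sqr_{t_{-K}}|-|\eta^\sqr_{t_{-K}}|\big]\le C\e^{-cK}.
\]
\end{lemma}

\begin{proof}
Since $\frac{\mathrm d}{\mathrm dt}\E|\eta_t^\sqr|=z_\sqr\E|\eta_t^\sqr|-z_\sqr\E\langle P_\sqr\eta_t^\sqr,\eta_t\rangle$, the quantity to be bounded equals
\[
z_\sqr\int_0^{t_{-K}}\e^{-z_\sqr t}\,\E\langle P_\sqr\eta^\sqr_t,\eta_t\rangle\dd t .
\]
Under (H2), \eqref{eq:set} and $\E|\xi^\sqr_t|^2\le2\e^{2z_\sqr t}$ bound the integrand by $C(\e^{Zt}/n)^\delta$, which suffices.

Under (H1) we replace $\eta$ by $\xi$. By independence and Lemma~\ref{lem:rw}(a),(c), the term involving both types is at most $C\e^{Zt}\min\{1/\log n,\ \e^{-3t/2}+1/n\}$. Its integral is at most $o(1)+C\e^{-K}$.

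For the term involving one type, we rescale time so that the birth rate is one. Then $\frac{\mathrm d}{\mathrm dt}\E|\hat\xi_t(k)|^2=2\hat p(k)\E|\hat\xi_t(k)|^2+\e^t$. Solving this equation and summing over $k$ gives
\[
\e^{-t}\,\E\langle P\xi_t,\xi_t\rangle=\e^t\pi(t)+\int_0^t\e^u\pi(u)\dd u .
\]
By Lemma~\ref{lem:rw}(d), the integral of this over $[0,\log n-K]$ is at most $o(1)+C\e^{-K}$.
\end{proof}

\begin{lemma}\label{lem:brw}
If $z_\sqr t=\log n+O(1)$, then $\big\|P_\tri\big(n\e^{-z_\sqr t}\xi^\sqr_t-W_\sqr f_\sqr\big)\big\|_2\toinp0$ for both types $\tri$.
\end{lemma}

\begin{proof}
We may take $z_\sqr=1$ and $v^\sqr=0$. By \eqref{eq:prof}, $\|nh_t-f\|_2\to0$, so we may replace $Wf$ by $\e^{-t}|\xi_t|\,nh_t$. The processes $\e^{-t\hat p(k)}\hat\xi_t(k)$ and $\e^{-t}|\xi_t|$ are martingales. Computing their covariations gives, with $\gamma=\gamma(k)$,
\[
\E\big|\e^{-t}\hat\xi_t(k)-\e^{-t}|\xi_t|\e^{-t\gamma}\big|^2=\e^{-2t\gamma}\int_0^t\e^{-u}\big(\e^{2u\gamma}-1+2\gamma\big)\dd u .
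\]
We must multiply this by $\hat p_\tri(k)^2\le1$ and sum over $k$.

For $\gamma\le1/4$ the terms are at most $C\gamma\e^{-2t\gamma}$, with sum $O(1/\log n)$ by \eqref{eq:prof}. There are at most $Cn^{9/10}$ terms with $1/4<\gamma<3/4$. Each is at most $Ct(\e^{-2t\gamma}+\e^{-t})$, so their sum vanishes, again by \eqref{eq:prof}. The remaining terms are at most $C\hat p_\tri(k)^2/n$, with sum at most $C\langle p_\tri,p_\tri\rangle\to0$.
\end{proof}

\subsection{The logistic phase}
We distinguish two cases, and in each we specify functions $g_\sqr$ and a set $\mathcal J$ of types.
\begin{enumerate}
\item[(A)] The hypotheses of Theorem~\ref{thm:law}(i) or (ii) hold. Then $g_\om:=\e^{-c_n}W_\om f_\om$, $g_\op:=W_\op f_\op$ and $\mathcal J:=\{\om,\op\}$.
\item[(B)] $c_n\to\infty$, and (H1) or (H2) holds. Then $g_\om:=0$ and $g_\op:=W_\op f_\op$. We take $\mathcal J:=\{\om,\op\}$ under (H2), and $\mathcal J:=\{\op\}$ otherwise.
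\end{enumerate}
By \eqref{eq:osc}, $\osc_\tri(g_\sqr)\toinp0$ for all $\tri\in\mathcal J$ and both types $\sqr$. Define
\[
u_\sqr(s):=\frac{\e^sg_\sqr}{1+\e^s(g_\om+g_\op)}.
\]

\begin{proposition}\label{prop:logistic}
In both cases, $\|P_\tri(\eta^\sqr_{t_s}-u_\sqr(s))\|_1\toinp0$ for every fixed $s\in\R$, $\tri\in\mathcal J$ and $\sqr\in\{\om,\op\}$.
\end{proposition}

\begin{proof}
We have $\E|\xi^\om_{t_s}|/n=\e^{(s-c_n)/Z}$. In case (B) this tends to zero, which proves the claim for $\sqr=\om$, uniformly over bounded $s$. The equations below are thus only needed for types with $z_\sqr/Z\to1$.

Fix $K>|s|+1$ and $m\ge1$. Define $\bar u_\sqr$ like $u_\sqr$, but with both profiles $f$ replaced by $\min\{f,m\}$. Put $\bar u:=\bar u_\om+\bar u_\op$ and $\overline W:=W_\om+W_\op$. Then
\[
\partial_s\bar u_\sqr=(1-\bar u)\bar u_\sqr,\qquad \bar u_\sqr(s)\le\min\{1,m\e^s\overline W\}.
\]
Since $\bar u_\sqr$ is a Lipschitz function of the profiles, $\osc_\tri(\bar u_\sqr(s))\toinp0$ for $\tri\in\mathcal J$, uniformly over bounded $s$. Let
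\[
\delta_\sqr(s):=\eta^\sqr_{t_s}-\bar u_\sqr(s),\qquad E(s):=\sum_\sqr\max_{\tri\in\mathcal J}\|P_\tri\delta_\sqr(s)\|_1 .
\]

In the time variable $s$, the process $\eta^\sqr$ has drift $(z_\sqr/Z)(1-\eta)P_\sqr\eta^\sqr$. The coordinates of its martingale part $\mathcal M$ are orthogonal and have variance at most one. Doob's inequality therefore gives $\E\sup_s\|P_\tri\mathcal M_s\|_2^2\le4\langle p_\tri,p_\tri\rangle\to0$. The rest of the argument is pathwise. We have
\[
(1-\eta)P_\sqr\eta^\sqr-(1-\bar u)\bar u_\sqr=(1-\eta)P_\sqr\delta_\sqr+(1-\eta)(P_\sqr\bar u_\sqr-\bar u_\sqr)-\bar u_\sqr(\delta_\om+\delta_\op).
\]
We apply $P_\tri$, which contracts $\|\cdot\|_1$. The second term has norm at most $\osc_\sqr(\bar u_\sqr)$. For the third, note that $\|P_\tri(\bar u_\sqr g)-\bar u_\sqr P_\tri g\|_1\le\osc_\tri(\bar u_\sqr)$ whenever $|g|\le1$. Hence, uniformly on $[-K,K]$,
\[
E(s)\le E(-K)+o_\P(1)+\int_{-K}^s\big(1+2\min\{1,m\e^{s'}\overline W\}\big)E(s')\dd s'.
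\]
Gr\"onwall's inequality yields $E(s)\le\e^{s+2}(1+m\e^s\overline W)^2\,\e^KE(-K)+o_\P(1)$.

By \eqref{eq:prof}, $\|(f-m)_+\|_1\le Cm^{-3}$. Together with Lemma~\ref{lem:brw} this gives
\[
\e^KE(-K)\le\frac{\e^K}n\sum_\sqr\big(|\xi^\sqr_{t_{-K}}|-|\eta^\sqr_{t_{-K}}|\big)+C\overline Wm^{-3}+2\e^{-K}m^2\overline W^2+o_\P(1).
\]
By Lemma~\ref{lem:defect}, the mean of the first term is at most $C\e^{-cK}$ in the limit. Finally, $\|u_\sqr(s)-\bar u_\sqr(s)\|_1\le C\e^s\overline Wm^{-3}$. We conclude by letting $n\to\infty$, then $K\to\infty$, and then $m\to\infty$.
\end{proof}

The operators $P_\tri$ preserve averages, and $1-u_\om(s)-u_\op(s)\le(1+c\e^sW_\op)^{-1}$ by \eqref{eq:prof}. Letting $s\to\infty$ in Proposition~\ref{prop:logistic}, we obtain in both cases
\begin{equation}\label{eq:final}
\frac{N_n^\om}n-\frac1n\sum_x\frac{g_\om(x)}{g_\om(x)+g_\op(x)}\toinp0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
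Suppose that $c_n$ is bounded, and fix $\eps>0$. By Lemma~\ref{lem:defect} we can choose $K$ such that, for large $n$ and with probability at least $1-\eps$, both types satisfy $|\eta^\sqr_{t_{-K}}|\ge\frac12W_\sqr\e^{z_\sqr t_{-K}}\ge cW_\sqr\e^{-K}n$. This gives coexistence.

If $c_n\to\infty$, monotonicity allows us to lower $Z$ to $\min\{Z,5/4\}$. Then \eqref{eq:final} in case (B) gives $N_n^\om/n\toinp0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Parts (i) and (ii) follow from \eqref{eq:final}, the $L^2$ convergence of the profiles and the bound $\min f\ge c$.

In part (iii) we are in case (B) with (H2), and $\|f_\op-1\|_2\to0$. Thus $\|P_\om\eta_{t_s}-u(s)\|_1\toinp0$, where $u(s):=\e^sW_\op/(1+\e^sW_\op)$. Under (H2),
\[
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\max_{|y|\le\eps L}\sum_x|p_\om(x+y)-p_\om(x)|=0.
\]
The functions $P_\om\eta_{t_s}$ are therefore asymptotically equicontinuous on the scale $L$, and the convergence also holds in the maximum norm.

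Let $A_s:=|\eta^\om_{t_s}|$. It increases by one at rate $A_sb_s/Z$, where $b_s\in[0,1]$ is the average of $1-P_\om\eta_{t_s}$ over the vertices of type $\om$. Hence $b_s-(1-u(s))\toinp0$ for each $s$. Since $t_{-K}\to\infty$, Lemma~\ref{lem:defect} shows that $A_{-K}\,n^{-1/Z}\e^{K/Z}-W_\om$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$. By monotonicity in time, $A_{-K}\toinp\infty$ for every $K$. The martingale part of $\log A_s$ on $[-K,K]$ has conditional variance at most $2K/A_{-K}$. Using $u'=u(1-u)$, we get
\[
\log\frac{A_K}{A_{-K}}=\frac1Z\int_{-K}^K(1-u(s))\dd s+o_\P(1)=\frac1Z\log\frac{u(K)}{u(-K)}+o_\P(1).
\]
Thus $A_K\,n^{-1/Z}-W_\om W_\op^{-1/z}$ tends to zero in probability as $n\to\infty$ and then $K\to\infty$.

It remains to compare $A_K$ with $N_n^\om\ge A_K$, which we do as in \cite[Lemma 4.3]{LM}. Fix a small $\eps>0$. For large $K$, the event $\{|\eta^\op_{t_K}|\ge(1-\eps)n\}$ has probability close to one. On this event, \eqref{eq:set} shows that each susceptible vertex is subsequently infected by $\op$ at rate at least $1/2$. When $j$ susceptible vertices are left and $A$ vertices have type $\om$, the next infection is therefore of type $\om$ with probability at most $CA(j/n)^\delta/j$. So the conditional mean of $N_n^\om/A_K$ is at most
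\[
\prod_{j\le\eps n}\big(1+C(j/n)^\delta/j\big)\le\exp(C\eps^\delta).
\]
Since $\eps$ is arbitrary, and $M_n=N_n^\om$ with high probability, part (iii) follows.
\end{proof}

\section{Exponents between $d$ and $2d$}\label{sec:mid}

Let $a:=\alpha/d\in(1,2]$. By memorylessness, the balls of LRFPP can be generated as follows. For each ordered pair $(u,v)$, draw \emph{arrows} from $u$ to $v$ at the times of a Poisson process of rate $J(u-v)$. Let $B_A(s,t]$ be the set of endpoints of paths that start in $A$ and follow arrows with increasing times in $(s,t]$; the empty path is allowed. Then $B(t):=B_{\{0\}}(0,t]$ has the law of $\{x:T(0,x)\le t\}$. By time reversal, the \emph{backward set} $\{y:x\in B_{\{y\}}(s,t]\}$ has the law of $x+B(t-s)$.

We work on $\Z^d$ unless stated otherwise. The size $X(t):=|B(t)|$ is dominated by a Yule process of rate $\sum_xJ(x)<\infty$, which justifies the differentiations below. Its mean $V$ is continuously differentiable. We have $V'\ge1$, since every finite non-empty set has a boundary edge of rate one. Put
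\[
I(t):=\int_0^tV,\qquad G(t):=\int_0^tV(s)V(t-s)\dd s,\qquad w(t):=\frac{I(t)}{V(t)},\qquad \bar w(t):=\max_{s\le t}w(s)\le t .
\]

\subsection{Variance and pivotal arrows}
Let $\mathcal F_s$ be generated by the arrows up to time $s$.

\begin{lemma}\label{lem:var}
For $0\le u\le t$ we have $\E\operatorname{Var}(X(t)\mid\mathcal F_u)\le V'(t)I(t-u)$. Moreover, if $\eps\in(0,1]$ and $h\ge\eps w(s)$, then $\P(X(s+h)\ge V(s)/2)\ge\eps/12$.
\end{lemma}

\begin{proof}
Let $H_s(A):=\E|B_A(0,s]|$, and let $\mathcal L$ be the generator of the process $B$. Differentiating $V(t)=\E H_{t-s}(B(s))$ in $t$ gives
\begin{equation}\label{eq:kolm}
V'(t)=\E\big[\mathcal LH_{t-s}(B(s))\big],\qquad 0\le s\le t.
\end{equation}
The martingale $H_{t-s}(B(s))=\E[X(t)\mid\mathcal F_s]$ has jumps in $[0,V(t-s)]$, because $B_{A\cup\{y\}}=B_A\cup B_{\{y\}}$. Its predictable quadratic variation thus grows at rate at most $V(t-s)\mathcal LH_{t-s}(B(s))$. Integrating over $[u,t]$ and using \eqref{eq:kolm} proves the first claim.

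For the second claim we may take $s>0$. Note that $V'I/V^2=1-w'$, whose integral over $[s,s+h]$ is at most $h+w(s)$. So some $s'\in[s,s+h]$ has $\operatorname{Var}X(s')\le(1+1/\eps)V(s')^2$. Now apply the Paley--Zygmund inequality at $s'$ and use that $X$ and $V$ are non-decreasing.
\end{proof}

An arrow is \emph{pivotal} for $x\in B(t)$ if deleting it removes $x$ from $B(t)$. Let $\Pi(t)$ be the expected number of pairs $(e,x)$ such that $e$ is pivotal for $x$ and has length at least $V(t)^{1/d}$.

\begin{lemma}\label{lem:piv}
We have $\Pi(t)\le tV'(t)$. If $\eps\in(0,1]$ and $t\ge t_0+\eps\bar w(t_0)$, then $G(t_0)\le C_\eps V(t)^{a-1}\Pi(t)$.
\end{lemma}

\begin{proof}
By the Mecke formula \cite{LP}, the expected number of pivotal pairs in which the arrow has displacement $z$ equals
\[
J(z)\int_0^t\E\sum_{u\in B(s)}\big|B_{\{u+z\}}(s,t]\setminus B(t)\big|\dd s .
\]
By \eqref{eq:kolm}, the sum of this over all $z$ is $tV'(t)$, which proves the first claim.

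Fix $s$. Let $A:=B(s)$, and let $A'$ be an independent copy of $B(t-s)$, so that $x+A'$ represents the backward set of $x$. Then $x\in B(t)$ corresponds to $x\in A-A'$, and $x\in B_{\{u+z\}}(s,t]$ corresponds to $x=u+z-u'$ for some $u'\in A'$. Hence $\E|A-A'|=V(t)$, and the integrand above equals
\[
\E\sum_{u\in A}\sum_{u'\in A'}\mathbf 1\{u+z-u'\notin A-A'\}.
\]
For a finite set $F$, the sum of $J(z)$ over $z\notin F$ with $\|z\|\ge V(t)^{1/d}$ is at least $c(V(t)+|F|)^{1-a}$. Therefore
\[
\Pi(t)\ge c\int_0^t\E\Big[|A|\,|A'|\,\big(V(t)+|A-A'|\big)^{1-a}\Big]\dd s .
\]
Take $s=s_0+(t-t_0)/2$ with $s_0\in[0,t_0]$. By Lemma~\ref{lem:var}, with probability at least $q:=(\eps/24)^2$ we have both $|A|\ge V(s_0)/2$ and $|A'|\ge V(t_0-s_0)/2$. By Markov's inequality, with probability at least $q/2$ we have in addition $|A-A'|\le2V(t)/q$. Integrating over $s_0$ proves the second claim.
\end{proof}

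\subsection{The convolution inequalities}
Lemma~\ref{lem:piv} with $\eps=1$ gives $G(t_0)\le Ct_0V'(t)V(t)^{a-1}$ for $t\in[2t_0,3t_0]$. Integrating over $t$ yields $G(t_0)\le CV(3t_0)^a$. Since $G(3t)\ge tV(t)^2$, we obtain
\begin{equation}\label{eq:coarse}
V(9t)^a\ge c\,tV(t)^2 .
\end{equation}
Let $D:=3d+4$. Let $b:=1$ if $a=2$, and $b:=(a-1)/2$ if $a<2$. There is an integer $Q\ge3$ such that
\begin{equation}\label{eq:Q}
V(t/Q)\le t^{-D}V(t)^b\qquad\text{for large }t.
\end{equation}
Indeed, for $a=2$, iterating \eqref{eq:coarse} gives $V(t/9^j)\le C_jt^{-j/2}V(t)$. For $a<2$ it gives $V(t/9^j)\le V(t)^{(a/2)^j}$ for large $t$, and as $V(s)\ge s$ this also shows that $V$ grows faster than any polynomial.

Let $\mathcal N_k(t,\rho)$ be the set of endpoints of paths from $0$, with times in $(0,t]$, that contain at least $k$ arrows of length at least $\rho$. Apply the Mecke formula to these $k$ arrows. The $k+1$ remaining pieces of the path use disjoint time intervals and are therefore independent. Since $\sum_{\|z\|\ge\rho}J(z)\le C\rho^{d-\alpha}$, we get
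\begin{equation}\label{eq:count}
\max\big\{\E|\mathcal N_k(t,\rho)|,\ \rho^d\,\P(x\in\mathcal N_k(t,\rho))\big\}\le(C\rho^{d-\alpha})^kV^{*(k+1)}(t),
\end{equation}
where $V^{*j}$ is the $j$-fold convolution in time. For the second quantity, one displacement is determined by $x$, and we bound its rate by $\rho^{-\alpha}$.

The bound \eqref{eq:count} also holds on $\T$, because the expected size of a ball in $\T$ is at most $V$. To see this, assign to each infected vertex of $\T$ one infected lift in $\Z^d$. Let the vertex use the projections of those arrows out of its lift whose displacements belong to a fixed set of shortest representatives.

\begin{lemma}\label{lem:long}
Let $\rho_t:=V(t)^{1/d}/t^3$. There is a $k_0$ such that, for large $t$ and all $k\ge k_0$, the right-hand side of \eqref{eq:count} with $\rho=\rho_t$ is at most $V(t)t^{-k}$. Consequently, for large $t$ and $r\ge V(t)^{1/d}/t$:
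\begin{enumerate}
\item[(a)] the expected number of endpoints of paths from $0$, with times in $(0,t]$, that reach distance at least $r$ from $0$ is at most $V(t)/t+Cr^{d-\alpha}G(t)$;
\item[(b)] if $\|x\|=r$, then $\P(T(0,x)\le t)\le1/t+Cr^{-\alpha}G(t)$, both on $\Z^d$ and on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Of $k+1$ time intervals with total length $t$, at most $Q$ are longer than $t/Q$. By \eqref{eq:Q},
\[
(C\rho_t^{d-\alpha})^kV^{*(k+1)}(t)\le C^kt^{3dk}V(t)^{k(1-a)}\cdot t^kV(t)^Q\big(t^{-D}V(t)^b\big)^{k+1-Q}.
\]
For large $k$, the exponent of $V(t)$ is at most one and the exponent of $t$ is at most $-2k$. This proves the first claim, and we may take $k_0\ge3d+2$.

Call a path \emph{irregular} if it has at least $k_0$ arrows of length at least $\rho_t$, or at least $t^2/2$ arrows in total. The expected number of paths with $j$ arrows is at most $(Ct)^j/j!$. So irregular paths reach at most $V(t)/t$ vertices on average, and they reach a given vertex with probability at most $1/t$. In any other path, the arrows shorter than $\rho_t$ have total length at most $r/2$. If such a path reaches distance $r$, it thus has an arrow of length at least $r/(2k_0)$. Now use \eqref{eq:count} with $k=1$.
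\end{proof}

\begin{proposition}\label{prop:conv}
For $t\ge1$ and $\eps\in(0,1]$,
\[
V(t)^a\le CG(t)\qquad\text{and}\qquad G(t)\le C_\eps V\big(t+\eps\bar w(t)\big)^a .
\]
\end{proposition}

\begin{proof}
It suffices to consider large $t$. Apply Lemma~\ref{lem:long}(a) with $r=cV(t)^{1/d}$, where $c$ is so small that the ball of radius $r$ has at most $V(t)/4$ vertices. This gives $V(t)\le V(t)/2+CV(t)^{1-a}G(t)$, which is the first inequality.

A pivotal arrow for $x$ lies on every path to $x$. Hence $\Pi(t)\le k_0V(t)+\sum_{k>k_0}\E|\mathcal N_k(t,\rho_t)|\le CV(t)$, and Lemma~\ref{lem:piv} gives the second inequality.
\end{proof}

\subsection{The doubling time}
Let $f:=\log V$, and define $\beta\in[0,1)$ by $2^{1-\beta}=a$; thus $\beta=1/\Delta$ if $a<2$. For $t\ge3$ put
\[
\psi(t):=\begin{cases}t^\beta&\text{if }a<2,\\ \log t&\text{if }a=2,\end{cases}\qquad\qquad \omega(t):=\frac t{\psi(t)} .
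\]
The function $\omega$ is increasing, and $1+c\le\omega(2t)/\omega(t)\le a$.

\begin{lemma}\label{lem:order}
For large $t$ we have $f(t)\asymp t^\beta$ if $a<2$, and $f(t)\asymp(\log t)^2$ if $a=2$. In both cases, after increasing $Q$ if necessary,
\begin{equation}\label{eq:base}
f(Qt)-f(t)\ge c\psi(t)\qquad\text{and}\qquad f(t)-f(t/2)\le C\psi(t).
\end{equation}
\end{lemma}

\begin{proof}
If $a=2$, then \eqref{eq:base} follows from \eqref{eq:coarse} and from $V(t)^2\le CG(t)\le CtV(t)V(t/2)$. Summing over geometric scales gives $f(t)\asymp(\log t)^2$. If $a<2$, it suffices to prove that $f(t)\asymp t^\beta$.

For the lower bound we use the usual hierarchical construction \cite{Bis,CD16}. Let $m_j$ be the largest expected passage time between two vertices of a cube of side $2^j$, using only paths in the cube. Divide the cube into cubes of side $2^i$, where $i=\lceil aj/2\rceil$. The lightest edge between two of these has rate at least $c2^{2di-\alpha j}\ge c$, and it is independent of the weights inside them. So $m_j\le2m_i+C$, and iteration gives $m_j\le Cj^{1/\beta}$. By Markov's inequality $V(2m_j)\ge2^{dj}/2$, so $f(t)\ge ct^\beta$.

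For the upper bound, suppose that $(f(t)+t^{\beta/2})/t^\beta$ is unbounded. Take a large $t$ at which this ratio attains its maximum $\Gamma\ge2$ over $[1,t]$. Then $f(s)\le\Gamma s^\beta-s^{\beta/2}+C$ on $[0,t]$. Write $\phi_\beta(\sigma):=\sigma^\beta+(1-\sigma)^\beta$, so that $\phi_\beta\le a$. The inequality $V^a\le CG$ provides a $\sigma\in[0,1]$ with
\[
C+\log t\ge\Gamma t^\beta\big(a-\phi_\beta(\sigma)\big)+t^{\beta/2}\big(\phi_{\beta/2}(\sigma)-a\big)\ge t^{\beta/2}\Big[\big(a-\phi_\beta(\sigma)\big)+\big(\phi_{\beta/2}(\sigma)-\phi_\beta(\sigma)\big)\Big].
\]
The two terms in square brackets are continuous and non-negative, and they have no common zero. This is a contradiction for large $t$.
\end{proof}

The next proposition shows that $V$ doubles in a time of order $\omega(t)$.

\begin{proposition}\label{prop:incr}
There is a $C_0$ such that, for large $t$:
\begin{enumerate}
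\item[(a)] $f(s+C_0\omega(t))\ge f(s)+1$ for all $s\in[0,t]$, and $\bar w(t)\le2C_0\omega(t)$;
\item[(b)] $f(t)-f(t-\omega(t))\le C$.
\end{enumerate}
In particular, by Proposition~\ref{prop:conv}, $G(t)\asymp V(t)^a$.
\end{proposition}

\begin{proof}
(a) Let $\mu(\sigma,h):=\min_{s\le\sigma}[f(s+h)-f(s)]$. For $s\le2\sigma$,
\[
G(s+h)\ge\int_0^{s/2}V(u+h)V(s-u)\dd u\ge\tfrac12\e^{\mu(\sigma,h)}G(s).
\]
Combining this with Proposition~\ref{prop:conv}, we get for $\sigma\ge1$ and $\eps\in(0,1/2]$
\begin{equation}\label{eq:rec}
\mu\big(2\sigma,\,h+\eps\bar w(2\sigma+h)\big)\ge\mu(\sigma,h)/a-C_\eps .
\end{equation}
(The values $s\le1$ in the minimum on the left are covered directly by $\mu(\sigma,h)$.)

Let $\kappa$ be a large constant depending on $\eps$. Given a large $t$, choose $k$ such that $\sigma_0:=2^{-k}t$ lies in $[\kappa\omega(t),2\kappa\omega(t))$. Put
\[
\sigma_j:=2^j\sigma_0,\qquad h_0:=Q\sigma_0,\qquad h_{j+1}:=h_j+\eps\bar w(\sigma_{j+1}+h_j).
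\]
As $\bar w(s)\le s$, induction gives $h_j\le Q\sigma_j$, and hence $\sigma_{j+1}+h_j\le Q\sigma_{j+1}$. By \eqref{eq:base} we have $\mu(\sigma_0,h_0)\ge c\psi(\sigma_0)$. Since $a>1$, the errors in \eqref{eq:rec} sum geometrically, and
\[
\mu(t,h_k)\ge c\,a^{-k}\psi(\sigma_0)-C_\eps=c\,(\sigma_0/t)^{1-\beta}\psi(\sigma_0)-C_\eps\ge c\kappa/2-C_\eps .
\]
We fix $\kappa$ so that $\mu(t,h_k)\ge1$. Then $I(s)\le h_kV(s)\sum_{j\ge0}\e^{-j}$ for all $s\le t$, so that $\bar w(t)\le2h_k$.

It remains to show that $h_k\le C\omega(t)$. Let $S(t):=\max_{3\le s\le t}\bar w(s)/\omega(s)$, so that $S(t)\le t$. As $\omega$ grows geometrically along dyadic scales,
\begin{equation}\label{eq:hk}
h_k\le2Q\kappa\,\omega(t)+\eps\sum_{j=1}^k\bar w(Q\sigma_j)\le\big(C_\eps+C_1\eps\,S(Qt)\big)\omega(t),
\end{equation}
where $C_1$ does not depend on $\eps$. Hence $S(t)\le C_\eps+2C_1\eps\,S(Qt)$ for all $t\ge3$, after enlarging $C_\eps$ to cover bounded $t$. Choose $\eps$ with $2C_1\eps\le1/(2Q)$. Iterating gives $S(t)\le2C_\eps+2^{-j}t$ for every $j$. So $S$ is bounded, and \eqref{eq:hk} proves (a).

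(b) For $h'\le t/2$,
\[
G(t)=2\int_{t/2}^tV(s)V(t-s)\dd s\le2G(t-h')\max_{s\in[t/2,t]}\frac{V(s)}{V(s-h')}.
\]
Let $h\le t/8$ and $h':=h+2C_0\omega(t)$, so that $h'\le t/4$ for large $t$. By (a) and Proposition~\ref{prop:conv}, $G(t-h')\le CV(t-h)^a$. Therefore
\begin{equation}\label{eq:rec2}
a\big[f(t)-f(t-h)\big]\le C+\max_{s\in[t/2,t]}\big[f(s)-f(s-h')\big].
\end{equation}
By \eqref{eq:base} we can fix $\Gamma$ such that $f(t)-f(t/2)\le\Gamma\psi(t)/8$ for large $t$. Given $t^*$, define
\[
\Xi:=\max\big\{f(t)-f(t-h)-\Gamma h/\omega(t):\ 3\le t\le t^*,\ 0\le h\le t/2\big\}.
\]
The expression being maximised is bounded by a constant for bounded $t$. It is non-positive if $t$ is large and $h\ge t/8$. In the remaining case, \eqref{eq:rec2} and $\omega(t/2)\ge\omega(t)/a$ bound it by $(C+\Xi)/a+2C_0\Gamma$. As $a>1$, it follows that $\Xi$ is bounded uniformly in $t^*$. Taking $h=\omega(t)$ proves (b).
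\end{proof}

Since $\omega(t+O(\omega(t)))\sim\omega(t)$, Proposition~\ref{prop:incr} implies that, for each fixed $K\ge1$ and large $t$,
\begin{equation}\label{eq:window}
cK-1\le\big|f(t\pm K\omega(t))-f(t)\big|\le CK,
\end{equation}
with constants that do not depend on $K$.

\begin{lemma}\label{lem:tail}
We have $\lim_{\theta\downarrow0}\limsup_{t\to\infty}\P(X(t)\le\theta V(t))=0$.
\end{lemma}

\begin{proof}
Fix $K\ge1$ and $N\in\mathbb N$, and write $\omega=\omega(t)$. By \eqref{eq:window} and the mean value theorem, for each $0\le j<N$ there is a $t_j$ with $t-t_j\in[2jK\omega,(2j+1)K\omega]$ and $V'(t_j)\le CV(t_j)/\omega$. Let $X_j:=|B_{\{0\}}(t-t_j,t]|$. Then $X_j\le X(t)$, and $X_j$ has the law of $X(t_j)$.

Let $X_j'$ be the conditional mean of $X_j$ given the arrows with times in $(t-t_j,t-t_j+K\omega]$. These intervals are disjoint, so the $X_j'$ are independent. Lemma~\ref{lem:var} and Proposition~\ref{prop:incr}(a) give
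\[
\E X_j'=V(t_j),\qquad \E(X_j')^2\le CV(t_j)^2,\qquad \E(X_j-X_j')^2\le V'(t_j)I(t_j-K\omega)\le C\e^{-cK}V(t_j)^2 .
\]
By the Paley--Zygmund and Chebyshev inequalities, with probability at least $1-(1-c)^N-CN\e^{-cK}$ some $j$ satisfies $X_j\ge V(t_j)/4\ge\e^{-CNK}V(t)/4$. Choose first $N$ and then $K$ large.
\end{proof}

\subsection{Fluctuations and coexistence}

\begin{proof}[Proof of Theorem~\ref{thm:fpp}]
The order of $\tau$ follows from Lemma~\ref{lem:order}, which also gives $\omega(\tau(r))\asymp\tau(r)/\ell(r)$. Let $r:=\|x\|$. Fix $K\in\R$, and put $t:=\tau(r)+K\omega(\tau(r))$. By \eqref{eq:window}, $V(t)/r^d$ stays bounded away from $0$ and $\infty$ as $r\to\infty$. Its limit points tend to $0$ as $K\to-\infty$, and to $\infty$ as $K\to+\infty$.

Lemma~\ref{lem:long}(b) and $G\asymp V^a$ give $\P(T(0,x)\le t)\le1/t+C(V(t)/r^d)^a$. It therefore suffices to find, for each $\eps>0$, a $\theta>0$ independent of $K$ such that, for large $r$,
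\begin{equation}\label{eq:lower}
\P(T(0,x)\le t)\ge(1-4\eps)\Big(1-\exp\big(-c\,\theta^2(V(t)/r^d)^a\big)\Big).
\end{equation}

Consider the balls of radius $r/(10d)$ around $0$ and $x$. They are disjoint, and on $\T$ they are isometric to balls of $\Z^d$. Let $X^\circ(s)$ be the number of vertices reached from $0$ by time $s$ within the first ball. Let $\widetilde X^\circ(t-s)$ be the number of vertices from which $x$ is reached during $(s,t]$ within the second ball. The arrows between the two balls are independent of both processes, and have rates at least $(2r)^{-\alpha}$. So, given the two processes, $x\notin B(t)$ has probability at most
\begin{equation}\label{eq:bridge}
\exp\Big(-(2r)^{-\alpha}\int_0^tX^\circ(s)\widetilde X^\circ(t-s)\dd s\Big).
\end{equation}

Let $\nu$ be the measure $V(s)V(t-s)\dd s$ on $[t/Q,t-t/Q]$. By \eqref{eq:Q}, the rest of $[0,t]$ contributes at most $2t^{1-D}V(t)^{1+b}=o(G(t))$ to $G(t)$. So $\nu$ has mass at least $G(t)/2$. Uniformly for $s$ in this interval, $V(s)=o(r^d)$ by Proposition~\ref{prop:incr}(a). On $\Z^d$, Lemma~\ref{lem:long}(a) then gives
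\[
\E[X(s)-X^\circ(s)]\le V(s)/s+Cr^{d-\alpha}V(s)^a=o(V(s)).
\]
By Lemma~\ref{lem:tail}, we can thus choose $\theta$ such that $\P(X^\circ(s)<\theta V(s))\le\eps$ for all these $s$. The same holds for $\widetilde X^\circ$. By Markov's inequality, with probability at least $1-4\eps$ we have $X^\circ(s)\widetilde X^\circ(t-s)\ge\theta^2V(s)V(t-s)$ on a set carrying half of the mass of $\nu$. The integral in \eqref{eq:bridge} is then at least $\theta^2G(t)/4\ge c\,\theta^2V(t)^a$, which proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d<\alpha\le2d$]
Let $\|v^\om-v^\op\|\ge\delta L$. Put $\tau_n:=\tau(L)$ and $\omega_n:=\omega(\tau_n)\asymp\tau_n/\ell(n)$. By \eqref{eq:window}, $\tau(\theta L)=\tau_n+O(\omega_n)$ for each fixed $\theta>0$. Theorem~\ref{thm:fpp} then shows that $(T(u,v)-\tau_n)/\omega_n$ is tight, uniformly over pairs with $\|u-v\|\ge\theta L$.

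Suppose that $\ell(n)\log Z\to\infty$, and let $U$ be a uniformly chosen vertex. Then $(T(v^\op,U)-T(v^\om,U))/\omega_n$ is tight, whereas $\frac{Z-1}{Z+1}T(v^\om,v^\op)/\omega_n\toinp\infty$. By Lemma~\ref{lem:sandwich}(ii), $U$ has type $\op$ with high probability. Hence $\E N_n^\om=o(n)$.

Suppose that $\ell(n)\log Z$ is bounded, so that $(Z-1)\tau_n\le C\omega_n$. Fix $\eps>0$. By \eqref{eq:window}, for every $K$ there is a $\theta\in(0,\delta/2)$ with $\tau(\theta L)\le\tau_n-K\omega_n$ for large $n$. Let $x$ satisfy $\theta L/2\le\|x-v^\om\|\le\theta L$. By Theorem~\ref{thm:fpp} there is a $K_1=K_1(\eps,\delta)$ such that, for large $n$ and with probability at least $1-\eps$,
\[
T(v^\op,x)\ge\tau_n-K_1\omega_n\qquad\text{and}\qquad T(v^\om,x)\le\tau_n-(K-K_1)\omega_n .
\]
For $K>2K_1+C$, Lemma~\ref{lem:sandwich}(i) then shows that $x$ has type $\om$. By Markov's inequality, half of this annulus has type $\om$ with probability at least $1-2\eps$. The same argument around $v^\op$, with Lemma~\ref{lem:sandwich}(ii), applies to type $\op$. This proves coexistence.
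\end{proof}

\section{Exponents above $2d$}\label{sec:large}

We work on $\T$ and measure distances in the $\ell^\infty$ norm. Let $\Lambda(r):=\{x:|x|\le r\}$. Fix $\delta\in(0,1/100)$, and put
\[
\mathcal E_v:=\min\{T(v,y):|y-v|>\delta L\},\qquad\Theta:=\E\,\mathcal E_0,\qquad \mu(x):=\E T(0,x).
\]

\begin{proposition}\label{prop:hold}
There is a $\chi>0$ such that $\mu(x)\le C_\delta(|x|/L)^\chi\,\Theta$ for all large $L$ and all $x\in\T$.
\end{proposition}

\begin{proof}
\emph{Step 1: crossings at every scale.} For an integer $1\le r\le\delta L$, let $q(r,t)$ be the probability that $\Lambda(5r)$ contains a path of passage time at most $t$ whose endpoints are at distance at least $r$. Considering single edges gives
\begin{equation}\label{eq:R2}
q(r,t)\ge1-\exp(-c\,tr^{2d-\alpha}).
\end{equation}
Fix an integer $K\ge100$ with $K^{\alpha-2d}\ge2$. We claim that, if $Kr\le\delta L$,
\begin{equation}\label{eq:R1}
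q(Kr,2t)\le(11K)^{2d}q(r,t)^2+CK^d\,tr^{2d-\alpha}.
\end{equation}
The last term bounds the probability that $\Lambda(5Kr)$ contains an edge of length more than $r$ and weight at most $2t$. Suppose that there is no such edge, and consider a path as in the definition of $q(Kr,2t)$. For $j=0,1,2$, follow it from the first time it is at distance at least $20jr$ from its start, until it has moved a further distance of at least $r$. These three pieces lie in disjoint translates of $\Lambda(5r)$ centred in $r\Z^d\cap\Lambda(5Kr)$. At least two of them have passage time at most $t$. A union bound and independence give \eqref{eq:R1}.

Let $r_0$ be the largest power of $K$ not exceeding $\delta L$, and let $\chi:=\log2/\log K$. As long as $r_j\ge1$, put
\[
r_j:=K^{-j}r_0,\qquad t_j:=2^{1-j}\Theta=2\Theta(r_j/r_0)^\chi,\qquad\theta_j:=t_jr_j^{2d-\alpha}.
\]
The sequence $\theta_j$ is non-decreasing. Since $\P(\mathcal E_0\le t_0)\ge1/2$, stopping a path when it first reaches distance $r_0$ shows that $q(r_0,t_0)\ge1/2-C\theta_0$. Let $q_*:=(11K)^{-2d}/2$, and let $\theta_*$ be a sufficiently small constant. While $\theta_j\le\theta_*$, we have $q(r_j,t_j)\ge q_*$ by induction, because \eqref{eq:R1} shows that $q(r_j,t_j)<q_*$ would imply $q(r_{j-1},t_{j-1})<q_*$. Once $\theta_j>\theta_*$, \eqref{eq:R2} applies. Hence
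\begin{equation}\label{eq:cross}
q(r_j,t_j)\ge c\qquad\text{for all }j.
\end{equation}

\emph{Step 2: gluing.} Let $\Xi<\infty$ be the least number such that $\mu(x)\le\Xi\,\Theta(|x|/r_0)^\chi$ for all $x\in\T$. We need to bound $\Xi$ independently of $L$.

Join each $y\in\Lambda(\rho)$ to $0$ through its roundings towards zero to multiples of $2^i$, for $i\ge0$. For $2^i\le\rho$, there are at most $(3\rho/2^i)^d$ links at level $i$, each of length at most $2^i$. The exponential tail bound of Lemma~\ref{lem:super} gives
\begin{equation}\label{eq:chain}
\E\max_{y\in\Lambda(\rho)}T(0,y)\le C\sum_{2^i\le\rho}\big(1+\log(\rho/2^i)\big)\,\Xi\,\Theta(2^i/r_0)^\chi\le C\,\Xi\,\Theta(\rho/r_0)^\chi .
\end{equation}

Fix $\eps\in(0,1/4)$. Cover $\Lambda(5r_j)$ by at most $(C/\eps)^d$ translates of $\Lambda(\eps r_j)$ centred in $\Lambda(5r_j)$. By \eqref{eq:cross}, two of them, whose centres differ by a vector $x_j$ with $r_j/2\le|x_j|\le10r_j$, are joined within time $t_j$ with probability at least $c_\eps$. By Lemma~\ref{lem:super}, the expected passage time between these two cubes is at most $t_j/c_\eps$. With \eqref{eq:chain} we obtain
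\[
\mu(x_j)\le(C_\eps+C\eps^\chi\,\Xi)\,t_j .
\]

The function $\mu$ is subadditive, and invariant under permutations and reflections of the coordinates. Adding $x_j$ to a suitable reflection of itself shows that $\mu(b_j\mathbf e)\le2\mu(x_j)$ for every unit coordinate vector $\mathbf e$, where $b_j:=2|x_j|\in[r_j,20r_j]$.

Now let $x\ne0$, and expand each of its coordinates greedily in $b_0,b_1,\dots$. This uses $b_0$ at most $K/\delta$ times and each later $b_j$ at most $20K$ times, and it only uses indices with $r_j\le|x|$. Fewer than $20$ unit steps remain, each of mean cost at most one. For the last index, with $r_j=1$, we have $1\le Ct_j$ by \eqref{eq:cross} and $q(1,t)\le Ct$. Summing the geometric series gives
\[
\mu(x)\le C_\delta(C_\eps+C\eps^\chi\,\Xi)\,\Theta(|x|/r_0)^\chi .
\]
Thus $\Xi\le C_\delta C_\eps+CC_\delta\eps^\chi\,\Xi$. Choosing $\eps$ small bounds $\Xi$ and completes the proof.
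\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\alpha>2d$]
Take $\delta$ so small that $|v^\om-v^\op|>2\delta L$ for large $n$. By Lemma~\ref{lem:super},
\begin{equation}\label{eq:exit}
\P(\mathcal E_v\le\eps\Theta)\le\eps\qquad\text{for all }\eps>0\text{ and }v\in\T.
\end{equation}

Suppose that $Z$ is bounded. Fix $\eps>0$ and $\theta\in(0,\delta)$, and let $|x-v^\om|\le\theta L$. Then $T(v^\op,x)\ge\mathcal E_{v^\op}$. By \eqref{eq:exit} and Proposition~\ref{prop:hold},
\[
\P\big(Z\,T(v^\om,x)\ge T(v^\op,x)\big)\le\eps+C_\delta Z\theta^\chi/\eps,
\]
which is at most $2\eps$ for small $\theta$. By Lemma~\ref{lem:sandwich}(i) and Markov's inequality, half of $v^\om+\Lambda(\theta L)$ has type $\om$ with probability at least $1-4\eps$. The same holds for type $\op$ around $v^\op$, by Lemma~\ref{lem:sandwich}(ii). This proves coexistence.

Suppose that $Z\to\infty$. Let $F:=v^\om+\Lambda(\delta L)$ and $F':=v^\om+\Lambda(2\delta L)$, and let $T_F$ denote passage times over paths that avoid $F$. By Proposition~\ref{prop:hold} we can choose $\theta>0$ such that $\mu(y)\le\Theta/16$ whenever $|y|\le\theta L$.

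Let $y,y'\notin F'$ satisfy $|y-y'|\le\theta L$. By \eqref{eq:exit} and Markov's inequality, $T(y,y')\le\Theta/4<\mathcal E_y$ with probability at least $1/2$. On this event the geodesic stays within distance $\delta L$ of $y$, and so avoids $F$. Lemma~\ref{lem:super} gives $\E T_F(y,y')\le\Theta/2$.

Any $x\notin F'$ can be joined to $v^\op$ by a bounded number of such steps, so $\E T_F(v^\op,x)\le C_\delta\Theta$. By \eqref{eq:exit}, $T_F(v^\op,x)<Z\mathcal E_{v^\om}$ with high probability, uniformly in $x$. Lemma~\ref{lem:sandwich}(iii) then shows that $x$ has type $\op$. Hence $\limsup_n\E N_n^\om/n\le(4\delta)^d$. As $\delta$ is arbitrary, absence of coexistence follows.
\end{proof}

\end{document}
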